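\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Shafarevich's Conjecture for CY Threefolds\\(Families without a Fixed Polarization)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a compact Riemann surface $C$, a finite subset $S$, and a deformation class of simply connected Calabi-Yau threefolds. We prove that, up to birational equivalence over $C$, there are only finitely many smooth projective families over $C\setminus S$ with fibres in this class and with non-zero Yukawa coupling. No polarization is fixed and no bound on its degree is assumed. The same holds for all families that satisfy a Hodge-theoretic rigidity condition. The main step shows that the generic fibre of any family is birational, over the function field of $C$, to a smooth CY threefold with a polarization whose degree is bounded in terms of the deformation class alone. The cone conjecture is not used. Together with known boundedness theorems, this gives finiteness for a fixed topological type whenever its cubic form is geometrically irreducible.
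\end{abstract}

\tableofcontents

\section{Introduction}

Moduli spaces of CY manifolds are constructed one polarization at a time. For a fixed Hilbert polynomial the moduli space is quasi-projective by a theorem of Viehweg \cite{Vi}, and it has a smooth finite cover which carries a variation of Hodge structures (VHS). See \cite{Sz} and \cite{LTYZ}. A single deformation class, however, contains polarized manifolds of arbitrarily large degree, and its monodromy group on $H^2$ can be infinite. We show in this paper that in dimension three Shafarevich finiteness survives when the polarization is forgotten.

Shafarevich's conjecture was a statement about function fields with prescribed places of bad reduction. For families of curves over a Riemann surface it was proved by Parshin \cite{Pa} and Arakelov \cite{Ar}. Faltings \cite{Fa} found that for abelian varieties one needs a rigidity hypothesis. The same is true for CY manifolds, since even quintic threefolds have non-rigid families \cite{VZ2}.

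We formulate the problem as follows. A \emph{CY threefold} is a simply connected smooth projective threefold with trivial canonical bundle. Deformation equivalence is generated by smooth proper holomorphic families of CY threefolds over connected bases. Let $C$ be a compact Riemann surface, $S\subset C$ a finite set, $U=C\setminus S$ and $K=\C(C)$. A \emph{family} is a smooth projective morphism
\[
\pi:\mathcal{X}\rightarrow U
\]
whose fibres are CY threefolds. Two families are \emph{birational} if their function fields are isomorphic over $K$. For a deformation class $\mathcal{D}$, let $Sh(C,S,\mathcal{D})$ be the set of birational classes of families with fibres in $\mathcal{D}$ that satisfy the following condition.

\begin{condition}
\label{rigid}Every flat endomorphism of $R^3\pi_*\C$ of Hodge type $(-1,1)$ annihilates $H^{3,0}$.
\end{condition}

Liu, Todorov, Yau and Zuo \cite{LTYZ} posed the finiteness problem for CY manifolds of a fixed topological type. They showed that a non-zero Yukawa coupling forces rigidity, and they deduced finiteness by studying maps into the moduli space of one polarization. See also \cite{LTYZ2} and the work of Viehweg and Zuo \cite{VZ1}. Further rigidity criteria are due to Zhang \cite{Zh}, to Chen, Hu, Sun and Zuo \cite{CHSZ}, and to Sun, Yu and Zuo \cite{SYZ}. All these arguments concern a fixed polarization. Unpolarized finiteness theorems, over number fields, are known for K3 surfaces \cite{She} and for hyper-K\"ahler varieties \cite{FLZ}. Our main result is the following.

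\begin{theorem}
\label{main}For every deformation class $\mathcal{D}$ of CY threefolds and every $(C,S)$, the set $Sh(C,S,\mathcal{D})$ is finite. In particular there are only finitely many birational classes of families over $U$ with fibres in $\mathcal{D}$ whose Yukawa coupling is not identically zero.
\end{theorem}

The theorem covers the families with a point of maximal unipotent monodromy, since their Yukawa coupling is non-zero \cite{LTYZ}. It also covers the degenerations with isolated singularities treated in \cite{SYZ}, for which Condition \ref{rigid} is proved there. The main step needs no rigidity hypothesis.

\begin{theorem}
\label{pol}There is a constant $d(\mathcal{D})$, independent of $C$ and $S$, with the following property. The generic fibre of every family with fibres in $\mathcal{D}$ is birational over $K$ to a smooth CY threefold $X'$ over $K$ carrying an ample line bundle $A'$ with $A'^3\leq d(\mathcal{D})$. The birational map is a composition of flops.
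\end{theorem}

A fixed six-manifold supports only finitely many deformation classes if $b_2\leq2$, by Wilson \cite{Wi}, or if its cubic form is geometrically irreducible, by \cite{B2}. Reducible cubic forms are studied in \cite{B1}. CY threefolds fibred over a curve or a surface are bounded by \cite{EFGMS}. Theorem \ref{main} therefore gives:

\begin{corollary}
Over a fixed $U$ there are only finitely many birational classes of families satisfying Condition \ref{rigid} in each of the following cases. \textbf{A.} The fibres are diffeomorphic to a fixed manifold which has $b_2\leq 2$ or a geometrically irreducible cubic form. \textbf{B.} Some fibre admits a fibration over a curve or a surface. In case \textbf{B} not even the topological type is fixed.
\end{corollary}

Boundedness of the fibres does not by itself give Theorem \ref{pol}. The fundamental group of $U$ acts on $H^2$ through a finite group $G$, and we need a $G$-invariant class. If $L$ is ample of small degree, the degree of $\sum_{h\in G}hL$ can still be very large. The problem already appears when one twists a single family by the finite subgroups of an infinite automorphism group. For K3 surfaces and hyper-K\"ahler manifolds such twists are controlled by the cone theorem \cite{BLL}, \cite{CF}. For CY threefolds the corresponding Kawamata-Morrison conjecture is open.

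We prove directly that $G$ fixes a big class of bounded volume (Theorem \ref{inv}). For this we study the face of the nef cone on which $c_2$ vanishes, as in \cite{SW} and \cite{OS}. The hardest case is the one where this face is not known to define a fibration. There we conjugate $G$ by automorphisms of the cubic form which need not come from geometry, and we control their effect on the volume by two estimates proved in the Appendix. Section 3 deduces Theorem \ref{pol}. Sections 4 and 5 adapt the usual boundedness and rigidity argument to finish the proof.

We do not treat dimensions greater than three, and we do not prove that each birational class contains only finitely many isomorphism classes. The passage from deformation classes to topological types rests entirely on the boundedness theorems just quoted.

\section{Finite Symmetry Groups of the Second Cohomology}

\subsection{Basic Definitions}

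Let $X$ be a CY threefold, let $\Lambda=H^2(X,\Z)=\operatorname{Pic}X$, and fix an ample class $L\in\Lambda$. The product of two classes is regarded as a linear form on $\Lambda_\R$. Put
\[
B_D(u,v)=D\cdot u\cdot v.
\]
By the Hodge index theorem $B_L$ is non-degenerate with one positive eigenvalue, and $B_D$ has at most one positive eigenvalue if $D$ is nef or is a prime divisor. We use three elementary properties of a form $B$ with at most one positive eigenvalue.

\begin{enumerate}
\item[(H1)] If $B(u,u)>0$, then $B(u,u)B(v,v)\leq B(u,v)^2$ for all $v$.
\item[(H2)] If $B(u,u)=0$, $B(u,\cdot)\neq0$ and $B(u,v)=0$, then $B(v,v)\leq0$.
\item[(H3)] If $B$ vanishes on $V\times V$, then the forms $B(v,\cdot)$, $v\in V$, span a space of dimension at most one.
\end{enumerate}

A divisor is \emph{mobile} if its linear system is non-empty and has no fixed component. We write $P$ for the connected component of
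\[
\{D\in\Lambda_\R:\ D^3>0,\ B_D\text{ is non-degenerate}\}
\]
which contains the ample cone.

\begin{definition}
Let $\Gamma=\Gamma(X)$ be the group of automorphisms of $\Lambda$ which preserve the cubic form, the linear form $c_2(X)$, the nef cone, and the function $D\mapsto h^0(X,D)$.
\end{definition}

\begin{theorem}
\label{inv}There is a constant $d_0(X)$ such that every finite subgroup $G\subset\Gamma$ fixes a big class $H\in\Lambda$ with $\vol(H)\leq d_0(X)$.
\end{theorem}

The proof occupies the rest of this section. By Minkowski's theorem $|G|$ is bounded in terms of the rank of $\Lambda$.

Let $\mathbb{G}\subset GL(\Lambda_\Q)$ be the Zariski closure of $\Gamma$. The group $\mathbb{G}(\Z)$ preserves the cubic form and every $\Gamma$-invariant subspace of $\Lambda_\R$. An arithmetic group has finitely many conjugacy classes of finite subgroups \cite[Chapter 4]{PR}. So, if $\mathcal{A}\supset\Gamma$ has finite index in $\mathbb{G}(\Z)$, there are finite subgroups $G_1,\ldots,G_r$ of $\Gamma$ such that every finite $G\subset\Gamma$ has the form
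\begin{equation}
G=gG_ig^{-1},\qquad g\in\mathcal{A}. \label{conj}
\end{equation}

\subsection{The Face on which $c_2$ Vanishes}

If $\Gamma$ is virtually solvable, it is polycyclic-by-finite and has finitely many conjugacy classes of finite subgroups \cite[Chapters 2 and 8]{Se}. Each finite subgroup fixes an ample class, and $\Gamma$ preserves ampleness and volume. This proves Theorem \ref{inv} in that case. \emph{From now on $\Gamma$ is not virtually solvable.}

By Miyaoka \cite{Mi}, $c_2$ is non-negative on the nef cone. Put
\[
F=\Nef(X)\cap c_2^{\perp},\qquad V=\text{the linear span of }F,
\]
and let $F^\circ$ be the interior of $F$ in $V$. These sets are $\Gamma$-invariant.

\begin{lemma}
\label{lox}Let $\Gamma_0\subset\Gamma$ have finite index. Then $[\Gamma_0,\Gamma_0]$ contains an element $\gamma$ with eigenvectors $x_+,x_-\in F$ whose eigenvalues satisfy $\lambda_+>1>\lambda_->0$.
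\end{lemma}

\textbf{Proof: }We may assume that $\Gamma_0$ is trivial modulo $3$. By Kronecker's theorem its elements of spectral radius one are then unipotent. If all elements of $[\Gamma_0,\Gamma_0]$ were unipotent, $\Gamma_0$ would be solvable by Kolchin's theorem. So some $\gamma\in[\Gamma_0,\Gamma_0]$ has spectral radius greater than one, and so does $\gamma^{-1}$. The Perron-Frobenius theorem for the nef cone gives nef eigenvectors $x_\pm$. They lie in $F$ because $c_2$ is invariant. $\blacksquare$

\medskip
Fix $x\in F^\circ$. The Hodge index theorem gives $(x_++x_-)^2L>0$, so $x^2\neq0$.

\begin{lemma}
\label{semi}Suppose that every class in $F^\circ$ is represented by an effective $\R$-divisor. Then $F=f^*\Nef(W)$ for a morphism $f:X\rightarrow W$ with connected fibres onto a normal projective variety.
\end{lemma}

\textbf{Proof: }By log abundance for threefolds \cite{KMM}, \cite{Sho}, the classes in $F^\circ$ are semiample. They vanish on the same curves, so they are pullbacks of ample classes by one contraction $f$. Conversely, the form $c_2\circ f^*$ is non-negative on $\Nef(W)$ and vanishes at an interior point. Hence it is zero, and $f^*\Nef(W)\subset F$. $\blacksquare$

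\medskip
\textbf{Proof of Theorem \ref{inv} when $x^3>0$: }All classes in $F^\circ$ are big, so Lemma \ref{semi} applies. The threefold $W$ has canonical singularities and numerically trivial $c_1$ and $c_2$. By Shepherd-Barron and Wilson \cite{SW} it is a finite quotient of an abelian threefold. Hence every nef and big class on $W$ is ample, and $F^\circ$ is a connected component of $\{v\in V:v^3>0\}$. The stabilizer $\mathcal{A}$ of this component has finite index in $\mathbb{G}(\Z)$. Choose $G_i$-invariant integral classes $z_i\in F^\circ$. The group (\ref{conj}) fixes the nef and big class $gz_i$, whose volume is $z_i^3$. $\blacksquare$

\medskip
\emph{From now on $x^3=0$.} Put $y=x^2$. This form is non-negative on pseudo-effective classes and positive on big ones. We call a class $Z$ \emph{vertical} if $y\cdot Z=0$. By (H2),
\begin{equation}
Z^2x\leq0\quad\text{for every vertical class }Z. \label{vert}
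\end{equation}

\begin{lemma}
\label{Q}There is a non-degenerate form $Q$ on $V$ with one positive eigenvalue such that $v\cdot v'=Q(v,v')\,y$ for all $v,v'\in V$.
\end{lemma}

\textbf{Proof: }If $v\in F$, then $kx-v$ is nef for large $k$, so $v^3=0$. Thus the cubic form vanishes on $V$. For $x'\in F^\circ$, (H3) gives $x'\cdot V=\R x'^2$. The non-zero form $x\cdot x'$ lies in both $\R x^2$ and $\R x'^2$. Therefore $V\cdot V=\R y$. Finally $Q$ is a positive multiple of $B_L|_V$, and $B_L(x,x)>0$. $\blacksquare$

\medskip
In particular $\Gamma$ multiplies $y$ by positive scalars. The group $[\Gamma,\Gamma]$ fixes $y$ and preserves $Q$.

\subsection{The Elliptic Case}

In this subsection we assume:

\begin{condition}
\label{ell}Some vertical mobile divisor $Z$ defines a rational map whose image has dimension at least two.
\end{condition}

\begin{lemma}
\label{fib}There is an elliptic fibration $f:X\rightarrow W$ with $F=f^*\Nef(W)$.
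\end{lemma}

\textbf{Proof: }The image is a surface because $Z$ is not big. By Stein factorization and flattening, the map has a birational model $\varphi:X_1\rightarrow W_1$ with connected one-dimensional fibres, where $X_1$ is normal and maps to $X$, and $W_1$ is smooth. By (\ref{vert}), $x$ has degree zero on the intersection of two general members of $|Z|$. So its pullback to $X_1$ has degree zero on a general fibre of $\varphi$. Being nef, it has degree zero on every component of every fibre.

Let $R\subset W_1$ be an irreducible curve. By the Hodge index theorem, on each component of $\varphi^{-1}(R)$ the class $x$ is numerically a multiple of the pullback of a point of $R$. The fibres are connected, so the multiple $a_R$ is the same on all components. Take an ample divisor $A$ on $X_1$, of degree $e$ on the fibres, and put $D=\varphi_*(x\cdot A)/e$. Then $D\cdot R=a_R$ for every $R$, and therefore $x\equiv\varphi^*D$.

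The class $D$ is nef, and $D^2>0$ because $x^2\neq0$. So $D$ is big, and $x$ is represented by an effective $\R$-divisor. The argument applies to every point of $F^\circ$, and Lemma \ref{semi} gives $f$. Its base is a surface, and its general fibre has genus one by adjunction. $\blacksquare$

\medskip
We rescale $y$ to be the class of a fibre. Then $\Gamma$ fixes $y$, and $Q$ is the intersection form of $W$.

\begin{lemma}
\label{base}Every finite $G\subset\Gamma$ fixes a class $z\in F^\circ\cap\Lambda$ with $Q(z,z)$ bounded independently of $G$.
\end{lemma}

\textbf{Proof: }There is a klt pair $(W,\Delta)$ with $K_W+\Delta\sim_\Q0$ \cite{Am}. By Totaro \cite{To}, its automorphism group has a rational polyhedral fundamental domain on the effective nef cone. A subgroup of finite index preserves the lattice $V\cap\Lambda$. Let $\mathcal{S}$ be the group of all isometries of this lattice which preserve $F$. It follows that the $\mathcal{S}$-translates of one rational polyhedral cone $\Pi\subset F$ cover $F^\circ$.

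By the Siegel property \cite[Theorem 3.8]{Lo}, only finitely many $s\in\mathcal{S}$ satisfy $s\Pi\cap\Pi\cap F^\circ\neq\emptyset$. A finite subgroup of $\mathcal{S}$ fixes a point of $F^\circ$, so it is conjugate to a subset of this finite set. Thus $\mathcal{S}$ has finitely many conjugacy classes of finite subgroups. Choose an invariant integral class for one group in each conjugacy class, and translate it by $\mathcal{S}$. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{inv} under Condition \ref{ell}: }Let $R$ be a general member of any very ample linear system on $W$, and let $T=f^{-1}(R)$. This is a smooth elliptic surface with nef canonical class. Its Euler number is $c_2(X)\cdot T+T^3=0$. So every fibre of $T\rightarrow R$ is a multiple of a smooth elliptic curve, and after a finite base change $T$ is covered by a product $R'\times E_0$ with $E_0$ elliptic \cite[Chapter V]{BHPV}. Every effective divisor on such a product is nef, as one sees by translating along $E_0$. Therefore
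\begin{equation}
E^2z\geq0\quad\text{for all prime divisors }E\subset X\text{ and all }z\in F. \label{pos}
\end{equation}

Put $A=\sum_{h\in G}hL$. Its fibre degree $e=|G|\,L\cdot y$ is bounded. On the generic fibre of $f$ consider the points $p$ with $ep\sim A$. They form a divisor of degree $e^2$ which is linearly equivalent to $eA$. Let $\Theta$ be its closure in $X$. After enlarging $R'$, the pullback of $\Theta$ to $R'\times E_0$ is a sum of translates of one section, and so has square zero. Moreover $(\Theta-eA)|_T$ is numerically a multiple of a fibre. Since the classes $T$ span $V$,
\begin{equation}
\Theta^2v=0,\qquad(\Theta-eA)\cdot v\in\R y\qquad\text{for all }v\in V. \label{theta}
\end{equation}

Take $z$ as in Lemma \ref{base}. For $h\in G$ put $u=h\Theta-\Theta$. Since $G$ fixes $A$, $z$ and $y$, we have $u\cdot y=0$, and (\ref{theta}) gives $u\cdot z=ay$ with $a\in\R$. Then
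\[
0=(h\Theta)^2z=\Theta^2z+2\,\Theta uz+u^2z=2ae^2.
\]
Hence $h\Theta\cdot z=\Theta\cdot z$. Now consider the invariant class
\[
H=z+\sum_{h\in G}h\Theta.
\]
The sum is effective and has positive fibre degree, and $z$ comes from an ample class on $W$. So $H$ is big. We have $Hz^2=|G|e^2Q(z,z)$ and $H^2z=2Hz^2$. By (\ref{pos}) and Proposition \ref{upper},
\[
\vol(H)\leq3|G|e^2Q(z,z),
\]
and this is bounded. $\blacksquare$

\subsection{The Case without an Elliptic Fibration}

Suppose that Condition \ref{ell} fails. Define the $\Gamma$-invariant space
\[
V_1=\{v\in V:\ v\cdot E=0\text{ for every effective vertical divisor }E\}.
\]

\begin{lemma}
\label{null}There are independent nef classes $x_+,x_-\in V_1$ with $x_\pm^2=0$. Each of them is a limit of nef classes $w\in V_1$ which satisfy $w^2=0$ and are not proportional to it.
\end{lemma}

\textbf{Proof: }We first show that the vertical prime divisors have finitely many classes. Every non-zero vertical mobile divisor is composed with a pencil whose general member is irreducible. There is at most one such pencil, since the sum of two would satisfy Condition \ref{ell}. The components of its members have finitely many classes. The other vertical prime divisors are linearly independent. Indeed, a relation among them would give two linearly equivalent effective divisors without common components, and these would be composed with the pencil.

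The cone of effective vertical classes is thus rational polyhedral. So a subgroup $\Gamma_0$ of finite index acts trivially on its span. Take $\gamma\in[\Gamma_0,\Gamma_0]$ and $x_\pm$ as in Lemma \ref{lox}. If $E$ is a vertical prime divisor, $B_E$ vanishes on $V\times V$ by Lemma \ref{Q}. By (H3), the $\Gamma_0$-invariant space $E\cdot V$ has dimension at most one, so $\gamma$ acts trivially on it. As $\lambda_\pm\neq1$, we get $E\cdot x_\pm=0$. Hence $x_\pm\in V_1$.

Since $\gamma$ preserves $Q$, we have $x_\pm^2=0$. The orthogonal complement of $x_+$ and $x_-$ in $V$ is negative definite, and $\gamma$ acts on it by isometries.

Suppose that $\Gamma$ permutes the two rays through $x_\pm$. Let $\Gamma_1$ be the subgroup which preserves each of them. Then $[\Gamma_1,\Gamma_1]$ fixes $x_\pm$ and acts on $V$ through a compact group, contrary to Lemma \ref{lox}. So some $\Gamma$-translate $w$ of $x_+$ or $x_-$ lies on neither ray. It satisfies $Q(w,x_\pm)>0$. As $k\rightarrow\infty$, suitable positive multiples of $\gamma^{\pm k}w$ converge to $x_\pm$. Lemma \ref{null} is proved. $\blacksquare$

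\begin{lemma}
\label{nef}Every pseudo-effective class $v\in V_1$ is nef.
\end{lemma}

\textbf{Proof: }Suppose that $v\cdot R<0$ for an irreducible curve $R$. Since $x+\varepsilon v$ is nef for small $\varepsilon$, we have $x\cdot R>0$. Let $v=M+N$ be the divisorial Zariski decomposition, recalled in the Appendix. As $y\cdot v=0$, the class $M$ and all components of $N$ are vertical. For such a component $E$ we have $v\cdot E=0$, so $v|_E\equiv0$ by the Hodge index theorem. Hence $R$ is not contained in $N$, and $M\cdot R<0$.

Choose an ample divisor $A$ such that $T_X(A)$ is globally generated. An effective divisor $Z$ of multiplicity $m$ along $R$ gives a non-zero section of $\operatorname{Sym}^m\Omega_X^1\otimes\mathcal{O}_R(Z)$. Therefore $(Z+mA)\cdot R\geq0$.

Write $M=\lim Z_k/n_k$ with $Z_k$ mobile. The last inequality gives $\delta>0$ such that, for large $k$, all members of $|Z_k|$ have multiplicity at least $\delta n_k$ along $R$. Intersecting two general members and passing to the limit, we obtain $M^2x\geq\delta^2\,x\cdot R>0$. This contradicts (\ref{vert}). $\blacksquare$

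\medskip
\textbf{The end of the proof of Theorem \ref{inv}: }Let $\mathcal{A}$ be the stabilizer of $P$ in $\mathbb{G}(\Z)$. It has finite index and contains $\Gamma$. Let $g\in\mathcal{A}$. If $v\in V_1$ is nef, then $gv$ lies in $V_1\cap\overline{P}$. It is pseudo-effective by Proposition \ref{big}, and hence nef by Lemma \ref{nef}. So the classes $gx_\pm$ again have all the properties stated in Lemma \ref{null}.

We claim that $E^2\cdot gx_\pm\geq0$ for every prime divisor $E$. If $E$ is vertical, this number is zero. Otherwise let $\widetilde{E}$ be the minimal resolution of the normalization of $E$. The restriction $V\rightarrow N^1(\widetilde{E})_\R$ multiplies $Q$ by $y\cdot E>0$, so it is injective. Lemma \ref{surf} therefore gives $K_{\widetilde{E}}\cdot gx_\pm\geq0$. By adjunction, the pullback of $\mathcal{O}_X(E)$ to $\widetilde{E}$ is $K_{\widetilde{E}}$ plus an effective divisor. The claim follows.

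Put $z=x_++x_-$, and choose $G_i$-invariant integral ample classes $L_i$. The group (\ref{conj}) fixes $H=gL_i$. This class lies in $P$, so it is big by Proposition \ref{big}. Proposition \ref{upper}, applied to the nef class $gz$, gives
\[
\vol(H)\leq\frac{3\,(H^2\cdot gz)^2}{4\,H\cdot(gz)^2}=\frac{3\,(L_i^2z)^2}{4\,L_iz^2}.
\]
The right hand side does not depend on $g$. Theorem \ref{inv} is proved. $\blacksquare$

\section{Moduli of Polarized CY Threefolds}

\subsection{The Very General Member of a Deformation Class}

Let $\mathcal{H}$ be any connected component of the Hilbert scheme of smooth threefolds in $\mathcal{D}$ embedded by complete linear systems. Its degree is arbitrary.

\begin{lemma}
\label{gen}The scheme $\mathcal{H}$ is smooth. There is a constant $d_0$, depending only on $\mathcal{D}$, such that a very general fibre over $\mathcal{H}$ has a monodromy-invariant big integral class $H$ with $\vol(H)\leq d_0$.
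\end{lemma}

\textbf{Proof: }Let $X_0\in\mathcal{D}$. By the Bogomolov-Tian-Todorov theorem its Kuranishi space is a ball. All line bundles extend over this ball, since $H^2(\mathcal{O}_{X_0})=0$. Outside a countable union of proper analytic subsets, the function $h^0$ is constant by semicontinuity, and the nef cone is constant by \cite{DP}. Call these, together with the cubic form and $c_2$, the generic data on $H^2(X_0,\Z)$. By openness of versality, parallel transport in any family preserves the generic data.

Let $X$ be a very general fibre of one Kuranishi family in $\mathcal{D}$. Because $H^1(\mathcal{O}(1))=H^2(\mathcal{O})=0$, the local maps from $\mathcal{H}$ to the Kuranishi spaces are smooth. So $\mathcal{H}$ is smooth, its very general fibre has the same data as $X$, and its monodromy group is identified with a subgroup of $\Gamma(X)$. This subgroup fixes an ample class, so it is finite by the Hodge index theorem. Take $d_0=d_0(X)$ from Theorem \ref{inv}. $\blacksquare$

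\subsection{Construction of a Polarization of Bounded Degree}

A family over $U$ may lie in a special locus of $\mathcal{H}$, where the volume of $H$ jumps. We therefore specialize the ample model of $H$ instead of the class itself.

\medskip
\textbf{Proof of Theorem \ref{pol}: }A projective embedding of the generic fibre $X_K$ gives a $K$-point $o$ of some $\mathcal{H}$. Take $H$ as in Lemma \ref{gen}. It defines a section of the relative Picard scheme, so a multiple of $H$ is a line bundle on the universal family. The numbers $h^0(mH)$ jump on countably many proper closed subsets of $\mathcal{H}$. As $K$ is uncountable, there is a smooth $K$-curve $T\subset\mathcal{H}_K$ through $o$ which lies in none of them. On the generic fibre of $\mathcal{X}_T\rightarrow T$ the class $H$ is big, of volume $v\leq d_0$.

By \cite{BCHM}, $H$ has a relative ample model $\mathcal{Y}\rightarrow T$. The map $\mathcal{X}_T\dashrightarrow\mathcal{Y}$ is a crepant birational contraction. The fibre $X_K$ is irreducible, so the fibre $Y$ of $\mathcal{Y}$ over $o$ is its birational transform. The pair $(\mathcal{Y},Y)$ is plt, being crepant to $(\mathcal{X}_T,X_K)$. By adjunction $Y$ is normal, $K_Y\sim0$, and $Y$ has canonical singularities.

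Over $\overline{K}$ the class $H$ itself is a divisor on $\mathcal{X}_T$, by Tsen's theorem. Since $\mathcal{Y}$ is smooth along the smooth locus of $Y$, it induces an ample integral Weil divisor $H_Y$ on $Y_{\overline{K}}$. Flatness gives $H_Y^3=v$. A multiple of $H_Y$ is defined over $K$.

Birkar \cite{Bi} proved that klt varieties of fixed dimension with numerically trivial canonical class and with a nef and big integral divisor of bounded volume form a bounded family. By \cite{HJ}, the Cartier indices of $\Q$-Cartier Weil divisors are bounded in such a family. So $mH_Y$ is Cartier for some bounded $m$. Here and below all bounds depend only on $\mathcal{D}$.

Let $N$ be the transform of $mH_Y$ on $X_K$. A multiple of $N$ is mobile, and $\vol(N)=m^3v$. The minimal model program for $N$ over $K$ therefore consists of flops. Threefold flops preserve smoothness \cite{Ko2}. The program ends with a smooth CY threefold $X'$ over $K$ on which $N$ is nef and big.

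By effective base point freeness \cite{Ko3}, a bounded multiple of $N$ has a smooth member $D$ on $X'_{\overline{K}}$. The klt pair $(X'_{\overline{K}},\frac12D)$ has nef and big log canonical class, and its volume belongs to a finite set. Such pairs are log bounded \cite{MST}. Hence $X'_{\overline{K}}$ has an ample divisor $A$ with $A^2N$ bounded. Then $AN^2\leq(A^2N)^2/A^3$ is bounded too.

The Galois group acts on $\operatorname{Pic}X'_{\overline{K}}$ through a finite group of bounded order, and it fixes $N$. Let $A'$ be the sum of the conjugates of $A$. It is ample, and it descends to $K$ because $\operatorname{Br}(K)=0$. The number $A'N^2$ is bounded, and
\[
A'^3\leq(A'N^2)^3/(N^3)^2
\]
by the Khovanskii-Teissier inequality. Theorem \ref{pol} is proved. $\blacksquare$

\section{Moduli of Maps}

The model $X'$ may have singular fibres over $U$, at points which we do not control. Its VHS, however, extends to $U$. We show that this is enough for the usual argument of \cite{Fa} and \cite{LTYZ}.

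Let $b$ be the third Betti number in $\mathcal{D}$. Let $\mathcal{M}$ be the coarse moduli space of polarized CY threefolds of degree at most $d(\mathcal{D})$, with $b_3=b$ and with a level $3$ structure on $H^3/\mathrm{Tor}$. It is quasi-projective by \cite{Vi}. An automorphism preserving the polarization and the level structure acts trivially on $H^3/\mathrm{Tor}$, and hence on the Kuranishi space. So $\mathcal{M}$ is smooth and carries a $GL_b(\Z/3)$-equivariant VHS $\mathbb{V}$ with unipotent local monodromy. See \cite{Sz} and \cite{LTYZ}. The local Torelli theorem says that
\begin{equation}
T_{\mathcal{M}}\rightarrow\operatorname{Hom}(H^{3,0},H^{2,1})\quad\text{is injective.} \label{tor}
\end{equation}

\begin{proposition}
\label{maps}Fix a finite \'etale Galois cover $\widetilde{U}\rightarrow U$ whose group is a subgroup of $GL_b(\Z/3)$. There are only finitely many equivariant rational maps $\phi:\widetilde{U}\dashrightarrow\mathcal{M}$ such that $\phi^*\mathbb{V}$ descends to a VHS which extends to all of $U$ and satisfies Condition \ref{rigid}.
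\end{proposition}

\textbf{Proof: }Let $Z\subset\mathcal{M}$ be closed and irreducible. By noetherian induction it suffices to find a proper closed subset of $Z$ which contains the images of all but finitely many of those $\phi$ that map into $Z$. We may assume $\dim Z>0$. Let $\widetilde{C}$ be the smooth completion of $\widetilde{U}$.

\textbf{1.} Choose a normal crossing compactification $\overline{Z}$ of the smooth locus $Z^0$. Let $\lambda$ be the canonical extension of $H^{3,0}$ to $\overline{Z}$. Its curvature is positive on $Z^0$ by (\ref{tor}), so $\lambda$ is nef and big \cite{Ko1}. Write $k\lambda=A+E$ with $A$ ample and $E$ effective. Discard the maps whose image lies in $E$ or outside $Z^0$.

Each remaining $\phi$ extends to a morphism $\widetilde{C}\rightarrow\overline{Z}$, and $\deg\phi^*A\leq k\deg\phi^*\lambda$. The bundle $\phi^*\lambda$ is the extended Hodge bundle of a VHS on $\widetilde{U}$. By the Arakelov inequality \cite{JZ}, its degree is bounded in terms of $\widetilde{U}$ and $b$. So these maps lie in a subscheme of finite type of $\operatorname{Hom}(\widetilde{C},\overline{Z})$.

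\textbf{2.} Suppose that there are infinitely many of them. Then those lying in some smooth irreducible subvariety $T$ of positive dimension are Zariski dense in it. Let $\Phi:\widetilde{C}\times T\rightarrow\overline{Z}$ be the evaluation map. After shrinking $T$, the complement of $(\widetilde{U}\times T)\cap\Phi^{-1}(Z^0)$ is finite and \'etale over $T$. The monodromy of $\Phi^*\mathbb{V}$ around each component inside $\widetilde{U}\times T$ is trivial, as we see by restricting to one of our maps. Hence the VHS extends to $\widetilde{U}\times T$ \cite{Gr}. Equivariance is a closed condition, so the VHS descends to $U\times T$.

By a theorem of Deligne, a polarized complex VHS on this product is a direct sum of exterior tensor products of VHS on the two factors \cite[Proposition 3.3]{VZ2}. Thus the Higgs field in the direction of a tangent vector $\xi$ at $t\in T$ is a flat endomorphism of type $(-1,1)$ on $U\times\{t\}$. If $t$ is one of our maps, this endomorphism annihilates $H^{3,0}$. By (\ref{tor}) we get $d\Phi(\xi)=0$, and so $\xi=0$. This contradicts $\dim T>0$. Proposition \ref{maps} is proved. $\blacksquare$

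\section{Yukawa Coupling and Finiteness}

\subsection{Yukawa Coupling}

Let $\omega$ be a local generator of $H^{3,0}$, and let $\theta$ be the Higgs field in the direction of a local coordinate on $U$. The Yukawa coupling is the pairing $\langle\theta^3\omega,\omega\rangle$. The next lemma is a form of the rigidity criterion of \cite{LTYZ} and \cite{VZ1}.

\begin{lemma}
\label{yuk}If the Yukawa coupling is not identically zero, then Condition \ref{rigid} holds.
\end{lemma}

\textbf{Proof: }Let $\sigma$ be flat of type $(-1,1)$. Its Hodge adjoint $\sigma^*$ is flat, so $\sigma^*\sigma$ commutes with $\theta$. This operator annihilates $H^{0,3}$, and it acts on $H^{3,0}$ by $a=\Vert\sigma\omega\Vert^2/\Vert\omega\Vert^2$. Thus $a\,\theta^3\omega=\sigma^*\sigma\,\theta^3\omega=0$, and $a=0$. $\blacksquare$

\subsection{Finiteness of the Shafarevich Set}

\textbf{Proof of Theorem \ref{main}: }For each element of $Sh(C,S,\mathcal{D})$ choose a family $\mathcal{X}\rightarrow U$, and a pair $(X',A')$ as in Theorem \ref{pol}. Flops induce canonical isomorphisms of the rational Hodge structures on $H^3$ \cite{Ko2}. So the VHS of $X'$ extends to $U$ and satisfies Condition \ref{rigid}. Its monodromy modulo $3$ is one of the finitely many homomorphisms $\pi_1(U)\rightarrow GL_b(\Z/3)$. By Proposition \ref{maps}, the pairs $(X',A')$ fall into finitely many isomorphism classes over $\overline{K}$.

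It remains to count twists. Let $\alpha:(X_1',A_1')\rightarrow(X_2',A_2')$ be an isomorphism over $\overline{K}$ between two of these pairs, coming from families $\mathcal{X}_1$ and $\mathcal{X}_2$. We claim that $\alpha$ is fixed by the inertia group at every point of $U$.

Let $t$ be a coordinate at the point, and suppose that $\alpha$ is defined over $\C((s))$, where $s^e=t$. Then $\alpha$ is a birational map between the pullbacks of $\mathcal{X}_1$ and $\mathcal{X}_2$ to $\C[[s]]$. Their special fibres are smooth and not ruled. By Matsusaka and Mumford \cite{MM}, $\alpha$ restricts to a birational map between the special fibres. An inertia element $\tau$ does not change this restriction.

Hence $\beta=\alpha^{-1}\circ\tau(\alpha)$ acts on the local ring at the generic point of the special fibre, fixing $s$ and acting trivially on the residue field. It has finite order, because the group $\operatorname{Aut}(X_1',A_1')(\overline{K})$ is finite. In characteristic zero this forces $\beta=1$, which proves the claim.

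The claim applies to automorphisms as well. So the pairs which are isomorphic to $(X_1',A_1')$ over $\overline{K}$ are classified over $K$ by a subset of
\[
H^1\bigl(\pi_1(U),\operatorname{Aut}(X_1',A_1')(\overline{K})\bigr).
\]
This set is finite, since $\pi_1(U)$ is finitely generated. Thus there are finitely many $X'$ over $K$, and $Sh(C,S,\mathcal{D})$ is finite. The statement about the Yukawa coupling follows from Lemma \ref{yuk}. Theorem \ref{main} is proved. $\blacksquare$

\section{Appendix. Volumes of Divisors on Threefolds}

Here $X$ is any smooth projective threefold, $L$ is an ample class, and $P\subset N^1(X)_\R$ is defined as in Section 2. We recall the facts that we need from \cite{Na}, \cite{BDPP} and \cite{BFJ}.

A pseudo-effective class $D$ has a divisorial Zariski decomposition $D=M+N$. The class $M$ lies in the closed cone generated by mobile divisors. The effective $\R$-divisor $N$ is the increasing limit of the negative parts of $D+\varepsilon L$ as $\varepsilon$ decreases to $0$.

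If $D$ is big, then $\vol(M)=\vol(D)$. There is then a sequence of Fujita approximations $\mu^*D=A+E$, with $A$ nef and big and $E$ effective, such that
\begin{equation}
A^3\rightarrow\vol(D),\qquad A^2E\rightarrow0,\qquad\mu_*A\rightarrow M. \label{fuj}
\end{equation}
The derivative of the volume at $D$ in a direction $z$ is $3\lim A^2\cdot\mu^*z$.

\subsection{The Positive Index Cone}

The cone $P$ was introduced by Wilson \cite{Wi}, who proved that its classes are big under additional conditions involving the rigid surfaces of a CY threefold. Statements of this kind belong to the boundedness theory quoted in the Introduction. We give a full proof of the one that we need.

\begin{proposition}
\label{big}Every class in $P$ is big.
\end{proposition}

\textbf{Proof: }Let $\Sigma$ be the compact set of classes $D$ on the boundary of the pseudo-effective cone such that $DL^2=1$, $D^2L\geq0$, and $B_D$ has at most one positive eigenvalue. For any class $D$ with this last property and with $D^3>0$, (H1) gives
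\begin{equation}
(D^2L)^2\geq D^3\cdot DL^2. \label{ki}
\end{equation}
Suppose that the proposition is false. Follow a path in $P$ from $L$ until it first leaves the big cone. By (\ref{ki}), $D^2L$ stays positive along the way. So the maximum $a$ of the cubic form on $\Sigma$ is positive. Let it be attained at $D=M+N$. Then $D^2L>0$, again by (\ref{ki}).

\textbf{1.} We claim that every component $E$ of $N$ satisfies
\begin{equation}
D^2E\leq a\,L^2E. \label{crit}
\end{equation}
We may assume $D^2E>0$. The form $R(u,v)=(D^2u)(D^2v)/a-B_D(u,v)$ is positive semi-definite by (H1). If $D^2v=0$, then $B_D(v,v)=-R(v,v)$, and (H1) for $B_E$ gives
\[
B_E(v,v)\leq\frac{(DEv)^2}{D^2E}=\frac{R(E,v)^2}{D^2E}\leq\frac{R(E,E)}{D^2E}\,R(v,v).
\]
So for small $s>0$ the form $B_{D+sE}$ is negative semi-definite on a hyperplane. The class $D+sE$ is not big, because $D-\varepsilon E$ is pseudo-effective for small $\varepsilon$ and $D$ is not big. Hence $(D+sE)/(1+sL^2E)\in\Sigma$. Differentiating its cube at $s=0$ gives (\ref{crit}).

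\textbf{2.} Let $M_\varepsilon+N_\varepsilon$ be the decomposition of $D+\varepsilon L$. For a Fujita approximation $\mu^*(D+\varepsilon L)=A+E'$, (H1) gives
\[
(D^2\cdot\mu_*A)\,A^3\leq(A^2\cdot\mu^*D)^2\leq(A^3+A^2E')^2.
\]
By (\ref{fuj}),
\begin{equation}
D^2M_\varepsilon\leq\vol(D+\varepsilon L). \label{dm}
\end{equation}
Letting $\varepsilon\rightarrow0$ we get $D^2M\leq0$. With (\ref{crit}) this yields
\[
a=D^2M+D^2N\leq a\,L^2N=a(1-L^2M).
\]
Therefore $M=0$, and (\ref{crit}) is an equality for every component of $N$.

\textbf{3.} Now $M_\varepsilon=\varepsilon L+(N-N_\varepsilon)$, where $N-N_\varepsilon$ is effective and supported on $N$. Put $m_\varepsilon=L^2M_\varepsilon$ and $a'=\min(a,D^2L/L^3)>0$. By (\ref{dm}) and the Khovanskii-Teissier inequality,
\[
a'm_\varepsilon\leq D^2M_\varepsilon\leq\vol(M_\varepsilon)\leq m_\varepsilon^3/(L^3)^2.
\]
This is impossible, since $m_\varepsilon$ is positive and tends to zero. Proposition \ref{big} is proved. $\blacksquare$

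\subsection{An Upper Bound for the Volume}

\begin{proposition}
\label{upper}Let $z$ be a nef real class with $z^3=0$ and $z^2\neq0$. Suppose that $E^2z\geq0$ for every prime divisor $E$. Then every big class $H$ satisfies
\[
\vol(H)\leq\frac{3\,(H^2z)^2}{4\,Hz^2}.
\]
\end{proposition}

\textbf{Proof: }The hypothesis implies $DD'z\geq0$ for all pseudo-effective $D$ and $D'$. So every Fujita approximation $\mu^*D=A+E$ satisfies
\[
0\leq A^2\cdot\mu^*z\leq\mu_*A\cdot D\cdot z\leq D^2z.
\]
Apply this to $D=H-tz$. As long as this class is big,
\[
0\leq-\frac{d}{dt}\vol(H-tz)\leq3\,(H^2z-2t\,Hz^2).
\]
Since $Hz^2>0$, the volume reaches zero no later than $t=H^2z/(2Hz^2)$. Integration gives the bound. $\blacksquare$

\subsection{Nef Classes of Square Zero on a Surface}

\begin{lemma}
\label{surf}Let $\alpha_k\rightarrow\alpha$ be non-zero nef real classes of square zero on a smooth projective surface $T$. If no $\alpha_k$ is proportional to $\alpha$, then $K_T\cdot\alpha\geq0$.
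\end{lemma}

\textbf{Proof: }Suppose that $K_T\cdot\alpha<0$. By the cone theorem, $\alpha-\varepsilon R$ is pseudo-effective for some $K_T$-negative extremal curve $R$ and some $\varepsilon>0$. Then $\alpha\cdot R=0$. If $R$ is a $(-1)$-curve, we contract it and repeat. In the end the Hodge index theorem gives $\alpha=af$, where $a>0$ and $f$ is the fibre class of a ruling of $T$.

Write $\alpha_k=a_kf+\varepsilon_k\beta_k$, where $\varepsilon_k=\alpha_k\cdot f>0$ and $\beta_k$ lies in a fixed complement of $\R f$. On every component of a fibre, $\beta_k$ has degree between $0$ and $1$. These components span $f^\perp$, so the $\beta_k$ are bounded. Since $a_k\rightarrow a$ and $\varepsilon_k\rightarrow0$, we get
\[
\alpha_k^2=\varepsilon_k(2a_k+\varepsilon_k\beta_k^2)>0
\]
for large $k$. This is a contradiction. $\blacksquare$

\begin{thebibliography}{EFGMS}
\small

\bibitem[Am]{Am}F. Ambro, \textit{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005).

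\bibitem[Ar]{Ar}S. Arakelov, \textit{Families of algebraic curves with fixed degeneracies}, Izv. Akad. Nauk SSSR \textbf{35} (1971).

\bibitem[B1]{B1}\textit{Boundedness of Calabi-Yau threefolds I: Reducible cup cubic cases}, arXiv:2612.42527.

\bibitem[B2]{B2}\textit{Boundedness of Calabi-Yau threefolds II: Geometrically irreducible cup cubics}, arXiv:2612.44207.

\bibitem[BHPV]{BHPV}W. Barth, K. Hulek, C. Peters and A. Van de Ven, \textit{Compact Complex Surfaces}, Springer, 2004.

\bibitem[Bi]{Bi}C. Birkar, \textit{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023).

\bibitem[BCHM]{BCHM}C. Birkar, P. Cascini, C. Hacon and J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BDPP]{BDPP}S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \textit{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

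\bibitem[BFJ]{BFJ}S. Boucksom, C. Favre and M. Jonsson, \textit{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[BLL]{BLL}M. Bright, A. Logan and R. van Luijk, \textit{Finiteness results for K3 surfaces over arbitrary fields}, Eur. J. Math. \textbf{6} (2020).

\bibitem[CF]{CF}A. Cattaneo and L. Fu, \textit{Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds}, Math. Ann. \textbf{375} (2019).

\bibitem[CHSZ]{CHSZ}K. Chen, T. Hu, R. Sun and K. Zuo, \textit{On the distribution of non-rigid families in the moduli spaces}, arXiv:2408.11604.

\bibitem[DP]{DP}J.-P. Demailly and M. P\u{a}un, \textit{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

\bibitem[EFGMS]{EFGMS}P. Engel, S. Filipazzi, F. Greer, M. Mauri and R. Svaldi, \textit{Boundedness of some fibered K-trivial varieties}, preprint, 2025.

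\bibitem[Fa]{Fa}G. Faltings, \textit{Arakelov's theorem for abelian varieties}, Invent. Math. \textbf{73} (1983).

\bibitem[FLZ]{FLZ}L. Fu, Z. Li and H. Zou, \textit{Unpolarized Shafarevich conjectures for hyper-K\"ahler varieties}, arXiv:2201.03350.

\bibitem[Gr]{Gr}P. Griffiths, \textit{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[HJ]{HJ}J. Han and C. Jiang, \textit{Total Cartier index of a bounded family}, preprint, 2025.

\bibitem[JZ]{JZ}J. Jost and K. Zuo, \textit{Arakelov type inequalities for Hodge bundles over algebraic varieties I}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem[KMM]{KMM}S. Keel, K. Matsuki and J. McKernan, \textit{Log abundance theorem for threefolds}, Duke Math. J. \textbf{75} (1994).

\bibitem[Ko1]{Ko1}J. Koll\'ar, \textit{Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud. Pure Math. \textbf{10} (1987).

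\bibitem[Ko2]{Ko2}J. Koll\'ar, \textit{Flops}, Nagoya Math. J. \textbf{113} (1989).

\bibitem[Ko3]{Ko3}J. Koll\'ar, \textit{Effective base point freeness}, Math. Ann. \textbf{296} (1993).

\bibitem[LTYZ]{LTYZ}K. Liu, A. Todorov, S.-T. Yau and K. Zuo, \textit{Shafarevich's conjecture for CY manifolds I}, arXiv:math/0308209.

\bibitem[LTYZ2]{LTYZ2}K. Liu, A. Todorov, S.-T. Yau and K. Zuo, \textit{Finiteness of subfamilies of Calabi-Yau $n$-folds over curves with maximal length of Yukawa-coupling}, arXiv:1010.4141.

\bibitem[Lo]{Lo}E. Looijenga, \textit{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014).

\bibitem[MST]{MST}D. Martinelli, S. Schreieder and L. Tasin, \textit{On the number and boundedness of log minimal models of general type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[MM]{MM}T. Matsusaka and D. Mumford, \textit{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964).

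\bibitem[Mi]{Mi}Y. Miyaoka, \textit{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[Na]{Na}N. Nakayama, \textit{Zariski-Decomposition and Abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[OS]{OS}K. Oguiso and J. Sakurai, \textit{Calabi-Yau threefolds of quotient type}, Asian J. Math. \textbf{5} (2001).

\bibitem[Pa]{Pa}A. N. Parshin, \textit{Algebraic curves over function fields I}, Izv. Akad. Nauk SSSR \textbf{32} (1968).

\bibitem[PR]{PR}V. Platonov and A. Rapinchuk, \textit{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[Se]{Se}D. Segal, \textit{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem[She]{She}Y. She, \textit{The unpolarized Shafarevich conjecture for K3 surfaces}, arXiv:1705.09038.

\bibitem[SW]{SW}N. Shepherd-Barron and P. M. H. Wilson, \textit{Singular threefolds with numerically trivial first and second Chern classes}, J. Algebraic Geom. \textbf{3} (1994).

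\bibitem[Sho]{Sho}V. Shokurov, \textit{3-fold log models}, J. Math. Sci. \textbf{81} (1996).

\bibitem[SYZ]{SYZ}R. Sun, C. Yu and K. Zuo, \textit{Rigidity criterion for certain Calabi-Yau families}, arXiv:2601.17894.

\bibitem[Sz]{Sz}B. Szendr\H{o}i, \textit{Some finiteness results for Calabi-Yau threefolds}, arXiv:alg-geom/9708011.

\bibitem[To]{To}B. Totaro, \textit{The cone conjecture for Calabi-Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010).

\bibitem[Vi]{Vi}E. Viehweg, \textit{Quasi-projective Moduli for Polarized Manifolds}, Springer, 1995.

\bibitem[VZ1]{VZ1}E. Viehweg and K. Zuo, \textit{Base spaces of non-isotrivial families of smooth minimal models}, in: Complex Geometry, Springer, 2002.

\bibitem[VZ2]{VZ2}E. Viehweg and K. Zuo, \textit{Complex multiplication, Griffiths-Yukawa couplings, and rigidity for families of hypersurfaces}, J. Algebraic Geom. \textbf{14} (2005).

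\bibitem[Wi]{Wi}P. M. H. Wilson, \textit{Boundedness questions for Calabi-Yau threefolds}, arXiv:1706.01268.

\bibitem[Zh]{Zh}Y. Zhang, \textit{Rigidity for families of polarized Calabi-Yau varieties}, arXiv:math/0308034.

\end{thebibliography}

\end{document}
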